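\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),topsep=2pt}

\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dU}{\dot{\mathcal{U}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dV}{\dot{\mathcal{V}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sg}{\mathsf{\Sigma}}
\newcommand{\Pd}{\mathsf{\Pi}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\nil}{\mathsf{nil}}
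\newcommand{\cons}{\mathsf{cons}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Eq}{\mathrm{Eq}}

\title{Strict polynomial monads and dependent type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Awodey and Newstead showed that a unit type, dependent sums and dependent products make a natural model into a polynomial pseudomonad and a pseudoalgebra. We strictify these structures, both for natural models and for universes. In a Grothendieck topos, every universe that has these type formers and satisfies descent is equivalent to a polynomial \textit{monad} which is a strict \textit{algebra} over itself and has a \textit{distributive law} over itself. This applies to universes of sets and to the univalent universes of Kan complexes, so associativity of sums, currying and the type theoretic axiom of choice can all be strict equalities in the presence of univalence. For an arbitrary polynomial with these type formers, the monad and algebra laws can still be made strict, but we show that the distributive law in general cannot.
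\end{abstract}

\tableofcontents

\section{Review of polynomial monads and universes}
\label{secPoly}

This section contains nothing new. We follow \cite{GK13,AN18} for polynomials and \cite{GSS22} for the conditions on universes.

Throughout, $\E$ is a Grothendieck topos and the metatheory is ZFC. Most arguments take place in the internal language of $\E$. There we speak of sets and functions, reason intuitionistically, and may form disjunctions indexed by external sets.

\begin{definition}
A \textbf{polynomial} is a morphism $p:\dU\to\U$ of $\E$. Its fibre over $A\in\U$ is written $[A]$, and its \textbf{extension} is the functor
\[ P_p(X)=\sum_{A\in\U}X^{[A]}. \]
A \textbf{cartesian morphism} $c:p\to q$ to a polynomial $q:\dV\to\V$ is a pullback square from $p$ to $q$. Internally, it is a function $c:\U\to\V$ with a family of bijections $[A]\cong[cA]$.
\end{definition}

The functor $P_p$ preserves pullbacks. It is also accessible, being a composite of adjoint functors between locally presentable categories \cite[Proposition 2.23]{AR94}. There are two polynomials with base $P_p(\V)$ that we shall need. The composite $p\cdot q$, whose extension is $P_pP_q$, has fibre $\sum_{a\in[A]}[B(a)]$ over $(A,B)$. The polynomial $P_p(q)$ has fibre $\prod_{a\in[A]}[B(a)]$.

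\begin{definition}
Polynomials $p$ and $q$ are \textbf{equivalent} if there are cartesian morphisms $p\to q$ and $q\to p$; that is, if they have the same class of pullbacks.
\end{definition}

This is equivalence of 1-cells in the tricategory of \cite[Theorem 3.14]{AN18}, where any two parallel cartesian morphisms are joined by a unique invertible 3-cell.

\begin{definition}
\label{defMonad}
A \textbf{polynomial monad} is a polynomial $p$ with cartesian morphisms $\eta:\id_1\to p$ and $\mu:p\cdot p\to p$ satisfying the monad laws. Its extension $P=P_p$ is then a monad on $\E$.
\begin{enumerate}
\item An \textbf{algebra} over $p$ is a polynomial $q$ with a cartesian morphism $\zeta:P(q)\to q$ whose components $P\dV\to\dV$ and $P\V\to\V$ are Eilenberg--Moore algebras.
\item A \textbf{distributive law} of $p$ over itself \cite{Bec69} is a natural transformation $\delta:PP\Rightarrow PP$ such that
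\begin{align*}
\delta\circ\eta P&=P\eta, & \delta\circ\mu P&=P\mu\circ\delta P\circ P\delta,\\
\delta\circ P\eta&=\eta P, & \delta\circ P\mu&=\mu P\circ P\delta\circ\delta P.
\end{align*}
\end{enumerate}
\end{definition}

The polynomials that occur in the semantics of type theory usually have one of the following properties.

\begin{definition}
Let $p:\dU\to\U$ be a polynomial.
\begin{enumerate}
\item $p$ is a \textbf{natural model} \cite{Awo18} if $\E$ is the topos of presheaves on a small category with a terminal object, and the pullback of $\dU$ along each $A:\mathsf{y}\Gamma\to\U$ is a representable presheaf $\mathsf{y}(\Gamma.A)$.
\item $p$ satisfies \textbf{descent} if a morphism is a pullback of $p$ whenever its pullback along some epimorphism is a pullback of $p$.
\item $p$ satisfies \textbf{realignment} if, for every pullback $f:Y\to\Gamma$ of $p$ and every subobject $\Gamma_0\subseteq\Gamma$, each cartesian morphism $f|_{\Gamma_0}\to p$ extends to a cartesian morphism $f\to p$.
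\end{enumerate}
\end{definition}

\begin{example}
\label{exDescent}
The following polynomials satisfy descent.
\begin{enumerate}
\item Every polynomial in $\mathbf{Set}$, by the axiom of choice.
\item A generic relatively $\theta$-compact map in any Grothendieck topos, for a sufficiently large inaccessible cardinal $\theta$ \cite{GSS22}.
\item Voevodsky's fibration $p_\theta$ of simplicial sets, for $\theta$ inaccessible. Its pullbacks are exactly the Kan fibrations with $\theta$-small fibres \cite[\S2]{KL21}. Membership of this class is tested on simplices of the base, and simplices lift along epimorphisms.
\end{enumerate}
\end{example}

\section{Review of Martin-L\"of algebras}
\label{secML}

The type formers are described by cartesian morphisms, as in \cite{Awo18,Awo25}.

\begin{definition}
A polynomial $p$ has a \textbf{unit type}, \textbf{dependent sums} or \textbf{dependent products} if it has, respectively, a cartesian morphism
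\[ \eta:\id_1\to p,\qquad \mu:p\cdot p\to p,\qquad \zeta:P_p(p)\to p. \]
A polynomial equipped with all three is a \textbf{Martin-L\"of algebra}.
\end{definition}

Internally, $\eta$ is an element $\one\in\U$ with $[\one]=\{\star\}$. The morphisms $\mu$ and $\zeta$ assign to $A\in\U$ and $B:[A]\to\U$ elements $\Sg_{a:A}B(a)$ and $\Pd_{a:A}B(a)$ of $\U$, together with bijections
\[ \pair{-,-}:\sum_{a\in[A]}[B(a)]\to[\Sg_{a:A}B(a)],\qquad
\lambda:\prod_{a\in[A]}[B(a)]\to[\Pd_{a:A}B(a)]. \]
We also write $\Sg_AB$, $\Pd_AB$ and $\lambda a.f(a)$, and we use the patterns $\pair{a,b}$ and $\lambda f$ as bound variables. The polynomials of Example \ref{exDescent}(b,c) have all three type formers \cite{GSS22,KL21}.

\begin{remark}
\label{rmkTransport}
A cartesian morphism $c:q\to p$ induces cartesian morphisms $q\cdot q\to p\cdot p$ and $P_q(q)\to P_p(p)$, by applying $c$ to both $A$ and $B$ and reindexing along $[A]\cong[cA]$. Each type former therefore transfers along equivalences.
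\end{remark}

Our starting point is the main theorem of Awodey and Newstead.

\begin{theorem}[{\cite[Theorem 4.1]{AN18}}]
\label{thmAN}
For a natural model $p$, having a unit type and dependent sums is equivalent to carrying a polynomial pseudomonad structure. Having dependent products as well is equivalent to being a pseudoalgebra over that pseudomonad.
\end{theorem}

We want equations in place of the 3-cells in this theorem, and we want two further equations relating products to sums.

\begin{definition}
\label{defStrict}
A Martin-L\"of algebra is \textbf{strict} if it satisfies the following seven laws. Each consists of an equation in $\U$ and an equation in $\dU$.
\begin{center}\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|c|c}
& \textbf{Types} & \textbf{Terms}\\ \hline
(S1) & $\Sg_{x:\one}A=A$ & $\pair{\star,a}=a$\\
(S2) & $\Sg_{a:A}\one=A$ & $\pair{a,\star}=a$\\
(S3) & $\Sg_{\pair{a,b}:\Sg_AB}C(a,b)=\Sg_{a:A}\Sg_{b:B(a)}C(a,b)$ & $\pair{\pair{a,b},c}=\pair{a,\pair{b,c}}$\\ \hline
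(P1) & $\Pd_{x:\one}A=A$ & $\lambda x.a=a$\\
(P2) & $\Pd_{\pair{a,b}:\Sg_AB}C(a,b)=\Pd_{a:A}\Pd_{b:B(a)}C(a,b)$ & $\lambda\pair{a,b}.h(a,b)=\lambda a.\lambda b.h(a,b)$\\ \hline
(D1) & $\Pd_{a:A}\one=\one$ & $\lambda a.\star=\star$\\
(D2) & $\Pd_{a:A}\Sg_{b:B(a)}C(a,b)=\Sg_{\lambda f:\Pd_AB}\Pd_{a:A}C(a,fa)$ & $\lambda a.\pair{fa,ga}=\pair{\lambda f,\lambda g}$
\end{tabular}
\end{center}
\end{definition}

To interpret the last two laws, put $P=P_p$ and write an element of $PPX$ as $(A,B,x)$, where $x(a,b)\in X$ for $a\in[A]$ and $b\in[B(a)]$. Following \cite{Spi21,AS25}, define
\begin{equation}
\label{eqDelta}
\delta_X(A,B,x)=\bigl(\Pd_AB,\ A,\ (\lambda f,a)\mapsto x(a,fa)\bigr),
\end{equation}
where the middle entry is the constant family. This map rewrites a product of sums as a sum of products.

\begin{proposition}
\label{propLaws}
The data $(p,\eta,\mu)$ form a polynomial monad if and only if (S1)--(S3) hold. When they do, $(p,\zeta)$ is an algebra if and only if (P1) and (P2) hold, and $\delta$ is a distributive law if and only if (P1), (P2), (D1) and (D2) hold.
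\end{proposition}

\begin{proof}
The first two claims are the monad and algebra laws, written out on the base and the total object of each polynomial. For the third, we evaluate both sides of each axiom in Definition \ref{defMonad}(b).

At $(A,x)\in PX$, the two sides of $\delta\circ\eta P=P\eta$ are
\[ \bigl(\Pd_{z:\one}A,\ \one,\ (\lambda z.a,\star)\mapsto x(a)\bigr)\quad\text{and}\quad\bigl(A,\ \one,\ (a,\star)\mapsto x(a)\bigr), \]
and those of $\delta\circ P\eta=\eta P$ are
\[ \bigl(\Pd_{z:A}\one,\ A,\ (\lambda z.\star,a)\mapsto x(a)\bigr)\quad\text{and}\quad\bigl(\one,\ A,\ (\star,a)\mapsto x(a)\bigr). \]
At $(A,B,C,x)\in PPPX$, the two sides of the axiom for $\delta\circ\mu P$ are
\begin{align*}
&\bigl(\Pd_{\pair{a,b}}C(a,b),\ \Sg_AB,\ (\lambda\pair{a,b}.h(a,b),\pair{a',b'})\mapsto x(a',b',h(a',b'))\bigr),\\
&\bigl(\Pd_a\Pd_bC(a,b),\ \Sg_AB,\ (\lambda a.\lambda b.h(a,b),\pair{a',b'})\mapsto x(a',b',h(a',b'))\bigr),
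\end{align*}
and those of the axiom for $\delta\circ P\mu$ are
\begin{align*}
&\bigl(\Pd_a\Sg_bC(a,b),\ A,\ (\lambda a.\pair{fa,ga},a')\mapsto x(a',fa',ga')\bigr),\\
&\bigl(\Sg_{\lambda f}\Pd_aC(a,fa),\ A,\ (\pair{\lambda f,\lambda g},a')\mapsto x(a',fa',ga')\bigr).
\end{align*}
These four pairs agree under (P1), (D1), (P2) and (D2), respectively. For the converse, take $x$ to be the inclusion into $X=\dU$ or $X=\dU^3$.
\end{proof}

As observed in \cite{AN18}, the type formers of a given model need not satisfy these laws. Later work has refined the sense in which they hold weakly. Awodey \cite{Awo25} obtains the monad and algebra laws up to an equivalence defined using identity types. Spivak \cite{Spi21} proposed a strict distributive law for the universe of finite cardinals, but its monad is the list monad, which has no distributive law over itself by a theorem of Zwart and Marsden \cite{ZM22}. Aberl\'e and Spivak \cite{AS25} attribute this failure to the one-dimensionality of sets. They pass to homotopy type theory, where they prove the monad laws and the four axioms for $\delta$, as identifications, for univalent polynomials. Theirs is the closest earlier result to ours. The universes of \cite{GSS22} are strict in a different sense, namely that they satisfy realignment and form cumulative hierarchies.

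We ask instead whether $p$ is \textit{equivalent} to a strict Martin-L\"of algebra. Section \ref{secStrict} gives two constructions and one obstruction, and Section \ref{secMain} draws the conclusions.

\section{Strict Martin-L\"of algebras}
\label{secStrict}

\subsection{Trees and telescopes}

The first five laws can be obtained from the free polynomial monad \cite{GK13}. For a natural model this is the model of telescopes, to which dependent products are known to lift (see e.g.\ \cite[\S3]{Boc20}). We claim no novelty for these two constructions, and include them in order to verify the equations.

Let $\U^*$ be the initial algebra of $1+P_p(-)$. It is the set of well-founded trees generated by $\nil$ and by $\cons(A,T)$ for $A\in\U$ and $T:[A]\to\U^*$. Define a polynomial $p^*$ over $\U^*$, whose fibres are sets of lists of elements of $\dU$, by
\[ [\nil]=\{()\},\qquad [\cons(A,T)]=\{at\mid a\in[A],\ t\in[T(a)]\}. \]
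Juxtaposition denotes concatenation.

\begin{lemma}
\label{lemTrees}
If $p$ has a unit type and dependent sums, then $p^*$ is a polynomial monad equivalent to $p$. If $p$ is a natural model, then so is $p^*$.
\end{lemma}

\begin{proof}
Define $d:p\to p^*$ by $dA=\cons(A,a\mapsto\nil)$. Define $c:p^*\to p$ by $c(\nil)=\one$ and $c(\cons(A,T))=\Sg_{a:A}c(T(a))$, acting on terms by $c()=\star$ and $c(at)=\pair{a,ct}$. Both are bijective on fibres, the second by induction.

The unit type of $p^*$ is $\nil$, its pairing is concatenation, and its sums are given by
\[ \Sg_{t:\nil}B(t)=B(),\qquad \Sg_{t:\cons(A,T)}B(t)=\cons\bigl(A,\ a\mapsto\Sg_{t:T(a)}B(at)\bigr). \]
Pairing is bijective by induction. The term equations in (S1)--(S3) are the monoid laws for lists, and the type equation in (S1) holds by definition. The type equations in (S2) and (S3) follow by induction on the outermost indexing tree. They are immediate at $\nil$, and at $\cons(A,T)$ they result from applying $\cons(A,-)$ to the equations at the trees $T(a)$.

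If $p$ is a natural model, then $P_p(X)(\Gamma)=\coprod_{A\in\U(\Gamma)}X(\Gamma.A)$, so $P_p$ preserves colimits. Hence $\U^*=\coprod_n\U^*_n$, where $\U^*_0=\{\nil\}$ and $\U^*_{n+1}=\cons(P_p\U^*_n)$. Over $\U^*_n$ the polynomial $p^*$ is the $n$-fold composite of $p$, so its pullback to $\mathsf{y}\Gamma$ is represented by an object $\Gamma.A_1.\cdots.A_n$.
\end{proof}

\begin{lemma}
\label{lemTelescopes}
If $p$ is a Martin-L\"of algebra, then $p^*$ has dependent products satisfying (P1) and (P2). If $p$ is also a natural model, they can be chosen so that $p^*$ is strict.
\end{lemma}

\begin{proof}
Suppose given a cartesian morphism $P_p(p^*)\to p^*$, with components $\Pd'$ and $\lambda'$. Define products in $p^*$ by recursion:
\begin{align*}
\Pd_{t:\nil}B(t)&=B(), & \lambda t.f(t)&=f(),\\
\Pd_{t:\cons(A,T)}B(t)&=\Pd'_{a:A}\Pd_{t:T(a)}B(at), & \lambda t.f(t)&=\lambda'a.\lambda t.f(at).
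\end{align*}
Then $\lambda$ is bijective by induction, and (P1) holds by definition. We prove (P2) by induction on the outermost indexing tree. At $\nil$ both sides are $\Pd_{u:B()}C((),u)$. At $\cons(A,T)$ the left side is $\Pd'_a\Pd_{\pair{t,u}}C(at,u)$. By the induction hypothesis this is $\Pd'_a\Pd_t\Pd_uC(at,u)$, which is the right side. The same calculation with $\lambda$ in place of $\Pd$ gives the term equation. Taking the given morphism to be $d\circ\zeta\circ P_p(c)$ proves the first claim.

Suppose next that $\Pd',\lambda'$ satisfy (D1) and (D2), with $A\in\U$ and with $B,C$ valued in $\U^*$. Then $\Pd,\lambda$ satisfy these laws too. They are immediate at $\nil$. At $\cons(A,T)$, the induction hypothesis followed by the law for $\Pd'$ gives $\Pd'_a\Pd_t\,\nil=\Pd'_a\,\nil=\nil$ and
\begin{align*}
\Pd'_a\Pd_t\Sg_bC(at,b)&=\Pd'_a\Sg_{\lambda k}\Pd_tC(at,k(t))=\Sg_{\lambda'a.\lambda t.f(at)}\Pd'_a\Pd_tC(at,f(at)),\\
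\lambda'a.\lambda t.\pair{f(at),g(at)}&=\lambda'a.\pair{\lambda t.f(at),\lambda t.g(at)}=\pair{\lambda f,\lambda g}.
\end{align*}

It remains to find such $\Pd',\lambda'$ when $p$ is a natural model. In that case $P_p(\U^*)=\coprod_nP_p(\U^*_n)$, so we may define them by recursion on $n$. Put $\Pd'_a\,\nil=\nil$ and $\lambda'a.()=()$, and, using the products of $p$,
\begin{align*}
\Pd'_{a:A}\cons(B_0(a),B_1(a))&=\cons\bigl(\Pd_AB_0,\ \lambda k\mapsto\Pd'_{a:A}B_1(a)(ka)\bigr),\\
\lambda'a.\bigl(k(a)\,f(a)\bigr)&=(\lambda k)(\lambda'f).
\end{align*}
Again $\lambda'$ is bijective by induction, and (D1) holds by definition. We prove (D2) by induction on the $n$ for which $B$ takes values in $\U^*_n$. For $n=0$ both types are $\Pd'_aC(a,())$ and both terms are $\lambda'g$. If $B(a)=\cons(B_0(a),B_1(a))$, the two types unfold to
\begin{align*}
&\cons\bigl(\Pd_AB_0,\ \lambda k\mapsto\Pd'_a\Sg_{t:B_1(a)(ka)}C(a,k(a)\,t)\bigr),\\
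&\cons\bigl(\Pd_AB_0,\ \lambda k\mapsto\Sg_{\lambda'f:\Pd'_aB_1(a)(ka)}\Pd'_aC(a,k(a)\,f(a))\bigr),
\end{align*}
and the two terms unfold to $(\lambda k)(\lambda'a.f(a)g(a))$ and $(\lambda k)(\lambda'f)(\lambda'g)$. Both pairs agree by the induction hypothesis.
\end{proof}

\subsection{A monoid of terms}

The last proof depends on every family of trees having a constant height. This fails for the universes of Example \ref{exDescent}, since they allow families defined by cases. The difficulty is already visible for a type with two elements. Writing functions on it as pairs, (S1), (S2) and (D2) force
\[ \pair{\lambda(x,\star),\lambda(\star,y)}=\lambda(x,y)=\pair{\lambda(\star,y),\lambda(x,\star)}. \]
Pairing must therefore be associative and partly commutative, while remaining injective on each dependent sum.

Our solution is to let a term be a function from \textit{addresses} to \textit{words}. Pairing concatenates words at each address, and $\lambda$ places the values of a function at disjoint sets of addresses. Since the addresses must record the argument of the function, we take addresses to be terms themselves. Unused addresses should carry the empty word. Subsets need not be complemented in $\E$, so we first say what this is to mean.

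Write $\widetilde G$ for the partial map classifier of $G$, that is, the set of subsets of $G$ with at most one element. Given $\varepsilon:\widetilde G\to G$ and an injection $i:X\to Y$, define $i_!:G^X\to G^Y$ by
\[ i_!(g)(y)=\varepsilon\{g(x)\mid x\in X,\ i(x)=y\}. \]

\begin{definition}
A \textbf{monoid with extensions} is a monoid $G$ in $\E$ with a map $\varepsilon:\widetilde G\to G$ such that, for composable injections $i,j$ in any context:
\begin{enumerate}[label=(E\arabic*)]
\item $i_!$ is a homomorphism for pointwise multiplication, and $i_!(g)\circ i=g$;
\item $(j\circ i)_!=j_!\circ i_!$.
\end{enumerate}
\end{definition}

The formula for $i_!$ gives a third property without further assumptions.
\begin{enumerate}[label=(E\arabic*),start=3]
\item If $i:\sum_aX_a\to\sum_aY_a$ is the sum of injections $i_a:X_a\to Y_a$, then $i_!(g)(a,-)=(i_a)_!(g(a,-))$.
\end{enumerate}

\begin{lemma}
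\label{lemWords}
For each object $L$ of $\E$ there are a left cancellative monoid with extensions $G$ and a map $\tau:\Omega\times L\to G$ with the following properties.
\begin{enumerate}
\item $\tau(\top,x)=1$ for all $x\in L$.
\item Let $\omega\in\Omega$, and let $s,s'\in\widetilde G$ each be inhabited only if $\omega$ holds. If $x,x'\in L$ and $k,k'\in G$ satisfy
\[ \varepsilon(s)\,\tau(\omega,x)\,k=\varepsilon(s')\,\tau(\omega,x')\,k', \]
then $\omega$ holds or $x=x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Barr's theorem \cite{Bar74}, there is a geometric morphism $\varphi:\mathcal B\to\E$ from a Boolean Grothendieck topos such that $\varphi^*$ reflects isomorphisms. Let $K$ be the free monoid on $\varphi^*L$ in $\mathcal B$, and put $G=\varphi_*K$. Transposition is an isomorphism of monoids $\E(\Gamma,G)\cong\mathcal B(\varphi^*\Gamma,K)$, natural in $\Gamma$. Since $K$ is left cancellative, so is $G$.

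A map $\Gamma\to\widetilde G$ is a subobject $S\subseteq\Gamma$ with a map $S\to G$. Transpose this to $\varphi^*S\to K$, extend it by the empty word on the complement of $\varphi^*S$ in $\varphi^*\Gamma$, and transpose back. Complements are stable under pullback, so this operation is natural in $\Gamma$ and defines $\varepsilon$.

For a monomorphism $i:X\to Y$ over any base and a map $g:X\to G$, the transpose of $i_!(g)$ thus agrees with that of $g$ on $\varphi^*X$ and is the empty word on the complement. This gives (E1). For $j:Y\to Z$, the transposes of $(j\circ i)_!(g)$ and $j_!i_!(g)$ both agree with that of $g$ on $\varphi^*X$, and both are empty on $\varphi^*Y\setminus\varphi^*X$ and on $\varphi^*Z\setminus\varphi^*Y$. This gives (E2).

A map $\Gamma\to\Omega\times L$ is a subobject $S\subseteq\Gamma$ with a map $x:\Gamma\to L$. Send it to the transpose of the map $\varphi^*\Gamma\to K$ which is the empty word on $\varphi^*S$ and the one-letter word $\varphi^*x$ on the complement. This is natural in $\Gamma$ and defines a map $\tau$ satisfying (a).

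Suppose the hypotheses of (b) hold at stage $\Gamma$. Let $S\subseteq\Gamma$ be classified by $\omega$, and let $R\subseteq\Gamma$ be the equaliser of $x$ and $x'$. On the complement of $\varphi^*S$, the transposes of $\varepsilon(s)$ and $\varepsilon(s')$ are empty. The two sides of the equation are therefore words with first letters $\varphi^*x$ and $\varphi^*x'$ there, so this complement lies in $\varphi^*R$. Hence $\varphi^*(S\cup R)=\varphi^*\Gamma$, and so $S\cup R=\Gamma$.
\end{proof}

\begin{construction}
\label{conM}
Let $G$ be as in Lemma \ref{lemWords}, and let $\kappa$ be an infinite regular cardinal. For $\alpha\le\kappa$ define
\[ M_{<\alpha}=\operatorname*{colim}_{\beta<\alpha}M_\beta,\qquad M_\alpha=G^{M_{<\alpha}}, \]
with colimits taken in $\E$. For $\beta\le\alpha$ the transition map $M_\beta\to M_\alpha$ is $i_!$, where $i:M_{<\beta}\to M_{<\alpha}$ is the canonical map. By induction $i$ is monic, because filtered colimits in $\E$ commute with finite limits. The transition maps are injective homomorphisms by (E1), and they compose by (E2).

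Put $M=M_{<\kappa}$ and $N=M_\kappa=G^M$. The monoid $N$ is left cancellative. We identify each $M_\alpha$ with its image in $N$, so that
\begin{equation}
\label{eqStage}
M_\alpha=\{i_!(g)\mid g\in G^{M_{<\alpha}}\},\quad\text{where $i:M_{<\alpha}\to M$ is the inclusion.}
\end{equation}
Then $M_0=\{1\}$, $M_{<\alpha+1}=M_\alpha$, and $M=\bigcup_{\alpha<\kappa}M_\alpha$ is a submonoid of $G^M$.
\end{construction}

\subsection{A universe of prefix codes}

Fix a polynomial $p:\dU\to\U$. Internally, call a set \textbf{$p$-small} if there exists $X\in\U$ such that it is in bijection with $[X]$. Call an infinite regular cardinal $\kappa$ \textbf{adequate} for $p$ if $P_p$ and the partial map classifier preserve $\kappa$-filtered colimits. Both functors are polynomial, so all sufficiently large regular cardinals are adequate. We apply Construction \ref{conM} to an object $L$ containing $\dU$ and an adequate $\kappa$.

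\begin{definition}
A subset $A\subseteq M$ is a \textbf{prefix code} if $ag=a'g'$ implies $a=a'$, for all $a,a'\in A$ and $g,g'\in N$. By left cancellation, the function
\[ i_A:A\times M\to M,\qquad i_A(a,m)=am \]
is then injective. For $f:A\to N$, put $\widehat f(a,m)=f(a)(m)$ and define
\[ \lambda_A(f)=(i_A)_!(\widehat f)\in N. \]
\end{definition}

\begin{lemma}
\label{lemCodes}
Let $A$ be a prefix code, and let $(B_a\mid a\in A)$ be a family of prefix codes.
\begin{enumerate}
\item $\lambda_A:N^A\to N$ is a homomorphism, and $\lambda_A(f)(am)=f(a)(m)$.
\item Every subset of $\{1\}$ is a prefix code, and $\lambda_{\{1\}}(f)=f(1)$.
\item The set $S=\{ab\mid a\in A,\ b\in B_a\}$ is a prefix code, multiplication $\sum_aB_a\to S$ is bijective, and for $h:S\to N$ we have
\[ \lambda_S(h)=\lambda_A\bigl(a\mapsto\lambda_{B_a}(b\mapsto h(ab))\bigr). \]
\item If $f,f'\in\prod_aB_a$ and $g,g'\in N$ satisfy $\lambda_A(f)g=\lambda_A(f')g'$, then $f=f'$.
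\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is (E1). The first claim of (b) is trivial, and the second is (a) with $a=1$.

For (c), suppose that $abg=a'b'g'$, with $b\in B_a$, $b'\in B_{a'}$ and $g,g'\in N$. Then $a=a'$, since $A$ is a prefix code. Cancelling gives $bg=b'g'$, and so $b=b'$. This proves the first two claims. Under the resulting bijection, $i_S$ is the composite
\[ \sum_{a\in A}(B_a\times M)\xrightarrow{\ j\ }A\times M\xrightarrow{\ i_A\ }M,\qquad j(a,b,m)=(a,bm). \]
The injection $j$ is the sum of the $i_{B_a}$, so (E3) gives $j_!(\widehat h)(a,-)=\lambda_{B_a}(b\mapsto h(ab))$. The formula now follows from (E2).

For (d), fix $a\in A$ and define $g_a,g'_a\in N$ by $g_a(m)=g(am)$ and $g'_a(m)=g'(am)$. Evaluating the hypothesis at each $am$ and using (a), we obtain $f(a)g_a=f'(a)g'_a$. Since $B_a$ is a prefix code, $f(a)=f'(a)$.
\end{proof}

\begin{lemma}
\label{lemBounded}
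Let $A$ be a prefix code which is $p$-small or contained in $\{1\}$. If $f:A\to M$, then $\lambda_A(f)\in M$.
\end{lemma}

\begin{proof}
By adequacy, $P_p(M)=\bigcup_{\alpha<\kappa}P_p(M_\alpha)$ and $\widetilde M=\bigcup_{\alpha<\kappa}\widetilde{M_\alpha}$. In either case, therefore, every function $A\to M$ takes its values in some $M_\alpha$ with $\alpha<\kappa$. Applying this to $f$ and to the inclusion of $A$, we may assume that $A\subseteq M_\alpha$ and $f(A)\subseteq M_\alpha$.

Let $i:M_\alpha\to M$ be the inclusion. Each $f(a)$ lies in $M_{\alpha+1}$, so $f(a)=i_!(f(a)\circ i)$ by \eqref{eqStage} and (E1). By (E3) we have $\widehat f=(\id_A\times i)_!(g)$, where $g$ is the restriction of $\widehat f$ to $A\times M_\alpha$. Thus $\lambda_A(f)=(i_A\circ(\id_A\times i))_!(g)$. This injection factors through $i$, because $M_\alpha$ is a submonoid containing $A$. By (E2), $\lambda_A(f)$ lies in the image of $i_!$, which is $M_{\alpha+1}\subseteq M$.
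\end{proof}

\begin{definition}
Let $\V\subseteq\Omega^M$ be the set of $p$-small prefix codes, and let $\dV=\{(A,a)\mid A\in\V,\ a\in A\}$. The \textbf{universe of prefix codes} is the projection $q:\dV\to\V$.
\end{definition}

\begin{lemma}
\label{lemRealign}
Let $f:Y\to\Gamma$ be a pullback of $p$, and let $\Gamma_0\subseteq\Gamma$. Every cartesian morphism $f|_{\Gamma_0}\to q$ extends to a cartesian morphism $f\to q$.
\end{lemma}

\begin{proof}
The fibres $Y_\gamma$ are $p$-small. A cartesian morphism $f\to q$ is thus the same as a map $e:Y\to M$ sending each fibre bijectively onto a prefix code. Equivalently,
\begin{equation}
\label{eqSep}
e(y)g=e(y')g'\ \Longrightarrow\ y=y'\qquad(y,y'\in Y_\gamma,\ g,g'\in N).
\end{equation}
We are given such a map $e_0$ over $\Gamma_0$. A pullback square from $f$ to $p$ also provides a map $u:Y\to\dU\subseteq L$ which is injective on fibres.

Let $o:\{1\}\to M$ be the inclusion, and identify $G^{\{1\}}$ with $G$. For $y\in Y_\gamma$, let $\omega$ be the truth value of $\gamma\in\Gamma_0$ and let $I=\{1\mid\omega\}$. The rule $1\mapsto e_0(y)$ defines a function $I\to M$, since $e_0(y)$ is defined whenever $I$ is inhabited. Put
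\[ e(y)=\lambda_I\bigl(1\mapsto e_0(y)\bigr)\cdot o_!\bigl(\tau(\omega,u(y))\bigr). \]
The first factor lies in $M$ by Lemma \ref{lemBounded}, and the second lies in $M_1$ by \eqref{eqStage}. If $\omega$ holds, the factors are $e_0(y)$ and $1$, by Lemmas \ref{lemCodes}(b) and \ref{lemWords}(a). So $e$ is a map $Y\to M$ extending $e_0$.

To check \eqref{eqSep}, evaluate $e(y)g=e(y')g'$ at $1\in M$. This gives
\[ \varepsilon(s)\,\tau(\omega,u(y))\,g(1)=\varepsilon(s')\,\tau(\omega,u(y'))\,g'(1), \]
where $s$ and $s'$ are each inhabited only if $I$ is. By Lemma \ref{lemWords}(b), $\omega$ holds or $u(y)=u(y')$. In the first case $y=y'$ by \eqref{eqSep} for $e_0$. In the second, $y=y'$ because $u$ is injective on $Y_\gamma$.
\end{proof}

\begin{theorem}
\label{thmCodes}
Let $p$ be a Martin-L\"of algebra satisfying descent. Then $q$ is equivalent to $p$ and satisfies realignment. It is a strict Martin-L\"of algebra under the operations
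\begin{align*}
\one&=\{1\}, & \star&=1,\\
\Sg_{a:A}B(a)&=\{ab\mid a\in A,\ b\in B(a)\}, & \pair{a,b}&=ab,\\
\Pd_{a:A}B(a)&=\{\lambda_A(f)\mid f\in{\textstyle\prod_{a\in A}}B(a)\}, & \lambda f&=\lambda_A(f).
\end{align*}
\end{theorem}

\begin{proof}
Consider the object of triples consisting of $A\in\V$, $X\in\U$ and a bijection $A\cong[X]$. Its projection to $\V$ is an epimorphism by the definition of $\V$, and the pullback of $q$ along this projection is a pullback of $p$. By descent there is a cartesian morphism $c:q\to p$. Lemma \ref{lemRealign}, with $f=p$ and $\Gamma_0=0$, gives a cartesian morphism $p\to q$. So $p$ and $q$ have the same pullbacks, and the same lemma says that $q$ satisfies realignment.

Let $A\in\V$ and $B:A\to\V$. By Lemmas \ref{lemCodes} and \ref{lemBounded}, the three displayed sets are prefix codes, and pairing and $\lambda$ are bijections from $\sum_aB(a)$ and $\prod_aB(a)$ onto the second and third of them. All three sets are $p$-small, by the type formers of $p$ and Remark \ref{rmkTransport} applied to $c$. Hence $q$ is a Martin-L\"of algebra.

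In each law of Definition \ref{defStrict}, the type on either side is the subset of $M$ consisting of all values of the term on that side. It therefore suffices to check the term equations in $M$. Laws (S1)--(S3) say that $M$ is a monoid. Laws (P1) and (P2) are Lemma \ref{lemCodes}(b) and (c). Laws (D1) and (D2) say that $\lambda_A$ is a homomorphism, which is Lemma \ref{lemCodes}(a).
\end{proof}

The formulas for the type formers do not mention $p$, and this makes the construction cumulative.

\begin{proposition}
\label{propCumulative}
Let $p$ and $p'$ be Martin-L\"of algebras satisfying descent, with $p$ a pullback of $p'$. Construct $q$ from $(L,\kappa)$ and $q'$ from $(L',\kappa')$, using the same $\varphi:\mathcal B\to\E$, where $L$ is a summand of $L'$ and $\kappa\le\kappa'$. Then there is a monic cartesian morphism $q\to q'$ which strictly preserves $\one$, $\Sg$, $\Pd$, $\star$, pairing and $\lambda$.
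\end{proposition}

\begin{proof}
The inclusion of free monoids makes $G$ a submonoid of $G'$, compatibly with $\varepsilon$. Deleting the letters outside $\varphi^*L$ gives a homomorphic retraction $\rho:G'\to G$. For $\alpha<\kappa$, define injective homomorphisms $j_\alpha:M_\alpha\to M'_\alpha$ by $j_\alpha(g)=(j_{<\alpha})_!(g)$, where $j_{<\alpha}$ is the colimit of the earlier maps. By (E2) they commute with the transition maps, and their union is an injective homomorphism $j:M\to M'$ satisfying
\[ j(m)=j_!(m). \]
On the right, $m$ is regarded as a function $M\to G\subseteq G'$.

Let $A\subseteq M$ be a prefix code, and suppose that $j(a)g=j(a')g'$ with $a,a'\in A$ and $g,g'\in N'$. Precomposing with $j$ and postcomposing with $\rho$ gives $a\cdot(\rho gj)=a'\cdot(\rho g'j)$ in $N$, so $a=a'$. Thus $j(A)$ is a prefix code, and $A\mapsto j(A)$ is a monic cartesian morphism $q\to q'$. It preserves the unit type and sums, together with their terms, because $j$ is a homomorphism.

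Finally, let $f:A\to M$, and define $f':j(A)\to M'$ by $f'(ja)=j(fa)$. By (E3) and the formula for $j$, we have $\widehat{f'}=(j\times j)_!(\widehat f)$, where $j\times j:A\times M\to j(A)\times M'$. Since $i_{j(A)}\circ(j\times j)=j\circ i_A$, it follows from (E2) that $\lambda_{j(A)}(f')=j_!(\lambda_Af)=j(\lambda_Af)$. So $\lambda$ is preserved, and hence so is $\Pd$.
\end{proof}

\subsection{An obstruction}

We have used either representability or descent to obtain (D1) and (D2). Some such hypothesis is needed.

\begin{proposition}
\label{propObstruction}
There is a Martin-L\"of algebra $p$ in a presheaf topos such that no Martin-L\"of algebra equivalent to $p$ satisfies (D1).
\end{proposition}

\begin{proof}
Take presheaves on the poset with elements $l,r,t_0,t_1,\dots$, whose only strict inequalities are $l<t_i$ and $r<t_i$. Let $R(l)=1$ and $R(r)=R(t_i)=\mathbb N$, with identity restrictions $R(t_i)\to R(r)$. A map $X\to R$ is then the same as a function $X(r)\to\mathbb N$. Let $\U\subseteq R\times\Omega$ contain everything at $l$ and $r$, and let
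\[ \U(t_i)=\{(n,S)\mid S=\top\text{ or }n\ge i\}. \]
At the stages $r$ and $t_i$, call $n$ the \textit{level} of $(n,S)$. Let $p:\dU\to\U$ be the inclusion of the elements with $S=\top$. A cartesian morphism from a subobject $Y\subseteq X$ to $p$ amounts to a function $\nu:X(r)\to\mathbb N$ such that every $x\in X(t_i)$ with $\nu(x|_r)<i$ belongs to $Y$.

For the unit type take $\nu=0$. The polynomials $p\cdot p$ and $P_p(p)$ are subobjects of $P_p(\U)$. An element $(A,B)\in P_p(\U)(r)$ consists of $A\in\U(r)$ and, if $A\in\dU(r)$, an element $B\in\U(r)$. Let $\nu(A,B)$ be the greatest of the one or two levels that occur. Suppose that $(A,B)\in P_p(\U)(t_i)$ and $\nu((A,B)|_r)<i$. Then $A$ has level less than $i$, so $A\in\dU(t_i)$. Thus $B$ is an element of $\U(t_i)$. Its level is also less than $i$, so $B\in\dU(t_i)$. Hence $(A,B)$ belongs to both subobjects, and $p$ is a Martin-L\"of algebra.

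Now let $q:\dV\to\V$ satisfy (D1), and let $d:p\to q$ and $c:q\to p$ be cartesian. Let $n$ be the level of $c(\one)$ at $r$, and choose $i>n$. In $\V(t_i)$ put
\[ A=d(i,\{l\}),\qquad Z=d(i,\varnothing),\qquad W=\Pd_{a:A}Z. \]
The fibre of $W$ is the sieve $\neg\{l\}=\{r\}$, so $c(W)=(m,\{r\})$ for some $m\ge i$. At stage $r$ the fibre of $A$ is empty, so the constant families $Z$ and $\one$ on it coincide. By (D1) we have $W|_r=\one$. Therefore $m=n<i$, a contradiction.
\end{proof}

\section{Type theory is a monad that distributes over itself}
\label{secMain}

We can now state the strict form of Theorem \ref{thmAN}.

\begin{theorem}
\label{thmMain}
Let $p$ be a polynomial in a Grothendieck topos.
\begin{enumerate}
\item $p$ has a unit type and dependent sums if and only if it is equivalent to a polynomial monad $q$.
\item $p$ has dependent products as well if and only if $q$ can be chosen to be an algebra over itself.
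\item Suppose that $p$ satisfies descent or is a natural model. Then $p$ has all three type formers if and only if $q$ can be chosen to be an algebra over itself for which \eqref{eqDelta} is a distributive law. In the case of descent, $q$ can also be chosen to satisfy realignment.
\item Part (c) is false if its hypothesis on $p$ is dropped.
\end{enumerate}
If $p$ is a natural model, then $q$ is a natural model on the same category of contexts.
\end{theorem}

\begin{proof}
The `if' directions follow from Remark \ref{rmkTransport}. By Proposition \ref{propLaws}, the other directions amount to the laws of Definition \ref{defStrict}. Thus (a) follows from Lemma \ref{lemTrees}, (b) from Lemma \ref{lemTelescopes}, (c) from Theorem \ref{thmCodes} and Lemma \ref{lemTelescopes}, and (d) from Proposition \ref{propObstruction}. The last sentence holds because a pullback of a natural model is a natural model.
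\end{proof}

In particular, the distributive law sought in \cite{Spi21} exists in the category of sets, once a cardinality is allowed to have more than one code.

\begin{corollary}
Let $\mathcal K$ be a set of cardinals which contains $1$ and is closed under sums and products indexed by its members; for example, the finite cardinals. There is a polynomial monad $P$ on $\mathbf{Set}$, whose set of arities is $\mathcal K$, for which \eqref{eqDelta} is a distributive law. Hence $PP$ is a monad.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thmMain}(c) and Example \ref{exDescent}(a) to the projection $\coprod_{k\in\mathcal K}k\to\mathcal K$. A distributive law makes the composite a monad \cite{Bec69}.
\end{proof}

By Example \ref{exDescent}(b), the universes of \cite{GSS22} can likewise be made strict in every Grothendieck topos, without losing realignment. We finish by showing that strictness is compatible with univalence.

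Recall from \cite[\S3]{KL21} that a Kan fibration $p:\dU\to\U$ determines a Kan fibration $\Eq(p)\to\U\times\U$ classifying weak equivalences between its fibres, and that this construction commutes with pullback. The fibration $p$ is \textbf{univalent} if the map $\U\to\Eq(p)$ selecting the identities is a weak equivalence. For inaccessible $\theta$, the fibration $p_\theta$ is univalent, and its base is a Kan complex whose $k$-simplices are the isomorphism classes of Kan fibrations over $\Delta^k$ with $\theta$-small well-ordered fibres \cite[\S\S2--3]{KL21}.

\begin{corollary}
\label{corUnivalent}
Let $\theta_0<\theta_1<\cdots$ be inaccessible cardinals. There are strict Martin-L\"of algebras $q_n:\dV_n\to\V_n$ in simplicial sets such that:
\begin{enumerate}
\item the pullbacks of $q_n$ are exactly the Kan fibrations with $\theta_n$-small fibres, and $q_n$ satisfies realignment;
\item there are monic cartesian morphisms $q_n\to q_{n+1}$ strictly preserving the structure;
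\item $\V_n$ is a Kan complex with fewer than $\theta_{n+1}$ simplices, and so has a code in $\V_{n+1}$;
\item $q_n$ is univalent.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $p_n:\dU_n\to\U_n$ for $p_{\theta_n}$. The sets of $k$-simplices of $P_{p_n}(X)$ and of $\widetilde X$ are coproducts of sets $\mathrm{Hom}(Y,X)$, where each $Y$ has fewer than $\theta_n$ simplices. So $\theta_n$ is adequate for $p_n$. Let $q_n$ be the universe of prefix codes for $\kappa=\theta_n$ and $L=\dU_0+\dots+\dU_n$, taking $\varphi^*$ to be the forgetful functor to $\mathcal B=\mathbf{Set}^{\mathbb N}$. Theorem \ref{thmCodes} and Proposition \ref{propCumulative} give strictness, (a) and (b).

The object $L$ has at most $\theta_n$ simplices, and $(\varphi_*K)_k=\prod_{[m]\to[k]}K_m$. Thus $\V_n$ is obtained from $L$ using free monoids, countable products, exponentials, colimits of chains of length at most $\theta_n$, a power object and a subobject. As $\theta_{n+1}$ is inaccessible, each of these preserves the property of having fewer than $\theta_{n+1}$ elements.

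Now drop the index $n$, and choose cartesian morphisms $c:q\to p$ and $d:p\to q$. Given a horn $h:\Lambda^k_i\to\V$, extend $ch$ to $\Delta^k$ and pull $p$ back along the extension. The result restricts to $h^*q$ over the horn, so realignment extends $h$ to $\Delta^k$. This proves (c).

The cartesian morphisms $\id,dc:q\to q$ together form a cartesian morphism $q\times\partial\Delta^1\to q$. By realignment it extends to $q\times\Delta^1$, so $dc$ is homotopic to $\id_\V$. In the other direction, the isomorphism $p\cong(cd)^*p$ lifts $(\id_\U,cd)$ to $\Eq(p)$. The two projections $\Eq(p)\to\U$ are retractions of the same weak equivalence, so they agree in the homotopy category, and hence $cd=\id_\U$ there. Therefore $c:\V\to\U$ is a weak equivalence.

By right properness, so is $\Eq(q)=(c\times c)^*\Eq(p)\to\Eq(p)$. The composites $\V\to\Eq(q)\to\Eq(p)$ and $\V\to\U\to\Eq(p)$ are equal, so $\V\to\Eq(q)$ is a weak equivalence by two-out-of-three. This proves (d).
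\end{proof}

\begin{remark}
When type theory is interpreted in a universe \cite[\S1]{KL21}, judgemental equality becomes equality of maps. For the univalent universes $q_n$, the seven laws therefore hold at the level of judgemental equality, whereas \cite{AS25} provides them as identifications. We do not prove that adding these equations to the syntax is conservative in the sense of \cite{Boc20}. Nor do we treat the universes of \cite{Shu19} for arbitrary $\infty$-toposes, to which Theorem \ref{thmCodes} applies only when they satisfy descent.
\end{remark}

\section{Acknowledgements}

The question and the polynomial framework are due to Awodey and Newstead \cite{AN18}, and the transformation $\delta$ to Spivak \cite{Spi21} and Aberl\'e and Spivak \cite{AS25}. Universes satisfying (S1)--(S3) are the $\Sigma$-universes of Altenkirch and Pinyo \cite{AP17}. Equations for general distributive laws between such monads, of which Proposition \ref{propLaws} is an instance, were worked out by Purdy and Damato \cite{PD25}.

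The universe of prefix codes draws on several older ideas. The operation $\lambda_A$ is a monoid-valued relative of Aczel's trace encoding of functions \cite{Acz99}. Taking types to be small subsets of one large object comes from algebraic set theory \cite{JM95}. Extension along injections by means of an algebra for the partial map classifier is treated in \cite{Esc21}, and obtaining one from a Boolean cover imitates Godement's flabby sheaves. The case distinction behind Lemma \ref{lemRealign}, and the use of realignment to obtain fibrant univalent universes, follow \cite{KL21,GSS22}.

\end{document}
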